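\documentclass[11pt, reqno]{article}
\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}

\title{Sharp regularity for degenerate evolution equations, from the Lipschitz threshold to bounded sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Teixeira and Urbano found the sharp H\"older exponent $\alpha$ for solutions of
$$u_t-\dv\left(|\nabla u|^{p-2}\nabla u\right)=f\in L^{q,r},\qquad p>2,$$
when $n/q+2/r>1$. We treat the complementary range, in every dimension $n\ge2$. On the line $n/q+2/r=1$ we find the optimal modulus of continuity in space. For all finite $q$ we prove the optimal H\"older estimate in time, with no assumption on the regularity of $p$-harmonic functions. For bounded sources we show that solutions are log-Lipschitz in time, and that they need be neither Lipschitz in time nor $C^{1,1/(p-1)}$ in space. The optimal modulus of the gradient is then $(h\log\frac1h)^{1/(p-1)}$ whenever the elliptic $C^{p'}$ conjecture holds, in particular in the plane.

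\bigskip
\noindent{\bf Keywords:} Degenerate parabolic equations; sharp moduli of continuity; intrinsic scaling; time derivative; $C^{p'}$ conjecture.
\end{abstract}

\section{Introduction}

The H\"older continuity of bounded solutions of
\begin{equation}\label{eq}
u_t-\dv\left(|\nabla u|^{p-2}\nabla u\right)=f\in L^{q,r}=L^r_tL^q_x,\qquad p>2,
\end{equation}
is a classical product of intrinsic scaling \cite{DiB}. The exact exponent came later. Set
$$\alpha=\frac{p-\frac nq-\frac pr}{p-1-\frac{p-2}{r}},\qquad \theta=p-(p-2)\alpha,\qquad \sigma=1-\frac nq-\frac2r .$$
Teixeira and Urbano \cite{TU} proved that solutions are $C^{0,\alpha}$ in space and $C^{0,\alpha/\theta}$ in time when $0<\alpha<1$. The condition $\alpha<1$ means $\sigma<0$. As the integrability of $f$ improves, $\alpha$ crosses $1$ at $\sigma=0$, and it reaches $p'=p/(p-1)$ for bounded sources.

Less is known in this upper range. For $\sigma>0$, Amaral, da Silva, Ricarte and Teymurazyan \cite{ASRT} obtained the gradient exponent $\min\{\alpha-1,\alpha_H^-\}$, where $\alpha_H$ is the unknown optimal exponent for $f=0$. Their estimate in time is limited by $\alpha_H$ as well, and they list the case $\sigma=0$ as open. Lee, Lian, Yun and Zhang \cite{LLYZ} proved that $u_t$ is locally bounded when $f=0$. This reduces the determination of $\alpha_H$ to the elliptic problem, where the $C^{p'}$ conjecture predicts that a function with bounded $p$-Laplacian is $C^{1,1/(p-1)}$. Where that conjecture holds, \cite{ASRT} and \cite{LLYZ} give the spatial exponent $\alpha$ for $1<\alpha<p'$. The two critical values $\alpha=1$ and $\alpha=p'$ are not covered.

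We prove three estimates. The first two hold for all $n\ge2$ and $p>2$. If $\sigma=0$, then (Theorem \ref{thm:space})
\begin{equation}\label{main1}
|u(x,t)-u(y,t)|\le C|x-y|\Big(\log\frac e{|x-y|}\Big)^{\kappa},\qquad \kappa=\frac{1-\frac1r}{p-1-\frac{p-2}r}.
\end{equation}
If $\sigma\ge0$, then (Theorem \ref{thm:time})
\begin{equation}\label{main2}
|u(x,t)-u(x,t-h)|\le
\begin{cases}
C\,h^{\alpha/\theta}&\text{if } q<\infty,\\
C\,h^{\alpha/\theta}\log(e/h)&\text{if } q=\infty .
\end{cases}
\end{equation}
Thus the time exponent of \cite{TU} persists in the whole range, whatever the value of $\alpha_H$. For bounded sources $\alpha/\theta=1$, and solutions are log-Lipschitz in time.

The third estimate uses the following property of the pair $(n,p)$.
\begin{itemize}
\item[(G)] There are $\gamma\in(\frac1{p-1},1)$ and $C$ such that every bounded $p$-harmonic function $H$ in $B_1$ satisfies $[\nabla H]_{C^{0,\gamma}(B_{1/2})}\le C\|H\|_{L^\infty(B_1)}$.
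\end{itemize}
This holds for $n=2$ \cite{ATU}. According to recent preprints, it is equivalent to the $C^{p'}$ conjecture \cite{MWZ2}, and in each dimension it holds for $p$ near $2$ \cite{LL} and for large $p$ \cite{MWZ1}. Under (G), and for bounded $f$, we prove (Theorem \ref{thm:grad})
\begin{equation}\label{main3}
|\nabla u(x,t)-\nabla u(y,t)|\le C\Big(|x-y|\log\frac e{|x-y|}\Big)^{\frac1{p-1}} .
\end{equation}

All these moduli are optimal (Theorem \ref{thm:sharp}), except possibly for the logarithm in \eqref{main2} when $q=\infty$ and $r<\infty$. In particular, the parabolic analogue of the $C^{p'}$ conjecture is false, for every $n$ and every $p>2$. This is so even in the plane, where the elliptic conjecture is a theorem. The reason is a resonance. The function $t+c|x|^{p'}$ solves the homogeneous equation and has exactly the scaling of a bounded source, so such a source can increase its amplitude a little at every scale. Formally setting $p=2$ gives $\kappa=1-1/r$ and the familiar log-Lipschitz bounds for the heat equation.

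The spatial estimates follow the approximation scheme of \cite{TU}, with the distinction between small and large slopes used in \cite{ATU,ASRT}. The proof of \eqref{main1} is also a discrete relative of the intrinsic potential estimates of Kuusi and Mingione \cite{KM}; for uniformly parabolic equations, see \cite{dST}. The main new tool is Lemma \ref{lem:stab}, which says how the $L^m$ norm of $v_t$ changes when a solution $v$ of the homogeneous equation is perturbed. We join the two solutions by a path of solutions. The derivatives in time and along the path solve the same linear equation, and the argument needs no lower bound on its coefficients. The lemma is modelled on Brezis's inequality for gradient flows in Hilbert spaces \cite{Br}, and on the $L^m$ analyticity of symmetric Markov semigroups \cite{St}.

\section{Preliminary tools}

From now on $n\ge2$, $p>2$ and $\sigma\ge0$, so that $q\ge n$ and $r\ge2$. We write
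$$d=p-1-\frac{p-2}r,\qquad \beta=\frac1{p-1},\qquad \nu=\frac\alpha\theta .$$
Direct computation gives
\begin{equation}\label{exps}
\alpha=1+\frac\sigma d\in[1,p'],\qquad \frac12\le\nu\le1,\qquad \alpha+\frac nq=\theta\Big(1-\frac1r\Big).
\end{equation}
A constant is \emph{universal} if it depends only on $n,p,q,r$. The letters $C$ and $c$ denote positive universal constants unless we say otherwise.

A \emph{solution} in $B\times(t_0,0]$ is a bounded function which satisfies \eqref{eq} in distributions and belongs to $C_tL^2_x\cap L^p_tW^{1,p}_x$ on every smaller cylinder with the same top. Solutions are continuous \cite{DiB}. Those with $f=0$ are called \emph{$p$-caloric}. Test functions depending on the solution are justified, as usual, by Steklov averages.

Let $Q_\rho=B_\rho\times(-\rho^2,0]$, and for $z_0=(x_0,t_0)$ let
$$Q^\Lambda_\rho(z_0)=B_\rho(x_0)\times(t_0-\Lambda^{2-p}\rho^2,t_0].$$
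The rescaling
\begin{equation}\label{scal}
\tilde u(x,t)=\frac{u(x_0+\rho x,\,t_0+\Lambda^{2-p}\rho^2t)}{\Lambda\rho}
\end{equation}
takes $Q^\Lambda_\rho(z_0)$ to $Q_1$. It multiplies the source by $\Lambda^{1-p}\rho$, and its $L^{q,r}$ norm by $\Lambda^{-d}\rho^\sigma$. The choice $\Lambda=\rho^{\alpha-1}$ preserves this norm and has time scale $\rho^\theta$. By \eqref{scal} and a covering, it suffices to prove our estimates at the origin for \emph{normalized} solutions. These are solutions in $Q_3$ with $|u|\le1$ and $\|f\|_{q,r}\le1$.

For $0\le\mu<1$, let $a_\mu(\xi)=(\mu^2+|\xi|^2)^{\frac{p-2}2}\xi$. Then
\begin{equation}\label{mono}
a_\mu(\xi)-a_\mu(\xi')=\bar A(\xi-\xi'),
\end{equation}
where $\bar A$ is symmetric with eigenvalues comparable to $(\mu+|\xi|+|\xi'|)^{p-2}$. We use two known facts about the equation
\begin{equation}\label{reg}
v_t=\dv a_\mu(\nabla v).
\end{equation}

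\begin{itemize}
\item[(P1)] If $v$ solves \eqref{reg} in $Q_1$ and $\osc v\le M$, then $|\nabla v|+|v_t|\le C(n,p,M,R)$ in $Q_R$ for $R<1$, uniformly in $\mu$. See \cite[Corollary 2.4]{IJS} and \cite[Theorem 1.1 and Lemma 3.1]{LLYZ}. If $\mu=0$, then $\nabla v$ obeys a bound of the same form in $C^{0,\gamma_0}(Q_R)$, for some $\gamma_0(n,p)\in(0,1)$ \cite{DiB,IJS}.
\item[(P2)] For $\mu>0$ and continuous data on the parabolic boundary of $B\times(t_0,0]$, equation \eqref{reg} has a unique solution, smooth inside and continuous up to the boundary. As $\mu\to0$, these solutions converge uniformly to the $p$-caloric function with the same data. The comparison principle holds for all $\mu\ge0$. See \cite{LSU}, \cite[Section 5]{IJS} and \cite{JLM}.
\end{itemize}
If the data are those of a solution $u$ in a larger cylinder, the $p$-caloric function $v$ in (P2) is the \emph{$p$-caloric replacement} of $u$, and $u-v\in L^p_tW^{1,p}_0$.

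The next lemma is a form of De Giorgi's iteration (cf. \cite[Chapter II]{LSU}).

\begin{lemma}\label{lem:dg}
Let $\frac1{r_0}+\frac n{2q_0}<1$. Let $W$ be a function on $\Rn\times(-1,0)$ and put $W_k=(W-k)_+$. Suppose that $\omega:=\sup_t|\{W(\cdot,t)>k_0\}|\le1$, that $\|G\|_{q_0,r_0}\le M$, and that for all $k\ge k_0$
$$\|W_k\|_V^2:=\sup_t\int W_k^2\,dx+\iint|\nabla W_k|^2\le M\iint\big(|G|W_k+\mathbf 1_{\{W>k\}}\big)<\infty .$$
Then $W\le k_0+C\omega^c$, where $C$ and $c$ depend only on $n,q_0,r_0,M$.
\end{lemma}

\begin{proof}
Let $\vartheta=\frac2n(1-\frac1{r_0}-\frac n{2q_0})$ and $(a,b)=2(1+\vartheta)(q_0',r_0')$. Then $a,b>2$ and $\frac1b+\frac n{2a}=\frac n4$, so $\|W_k\|_{a,b}\le C\|W_k\|_V$. Put $y(k)=\|\mathbf 1_{\{W>k\}}\|_{a,b}$. Since $\omega\le1$, H\"older's inequality gives
$$\iint|G|W_k\le M\|W_k\|_{a,b}\,y(k)^{1+\vartheta},\qquad \iint\mathbf 1_{\{W>k\}}\le y(k)^{2+2\vartheta}.$$
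Hence $(l-k)\,y(l)\le C\,y(k)^{1+\vartheta}$ for $l>k\ge k_0$. Stampacchia's iteration shows that $y$ vanishes at $k_0+Cy(k_0)^\vartheta$, and $y(k_0)\le\omega^{1/a}$.
\end{proof}

Define $\tilde r<r$ by $1/\tilde r=1/r+1/4$, and write $\|f\|_*=\|f\|_{q,\tilde r}$. Note that $\frac1{\tilde r}+\frac n{2q}\le\frac34$, and that $\|f\|_*\le\|f\|_{q,r}$ on time intervals of length one. Affine functions always depend on $x$ only.

\begin{lemma}[$p$-caloric approximation]\label{lem:app}
Let $v$ be the $p$-caloric replacement of $u$ in $B\times(-1,0]$, and let $F=\|f\|_*$ on this cylinder.
\begin{itemize}
\item[(i)] $\|(u-v)(\cdot,t)\|_q\le F$ for all $t$. If $F\le1$, then $|u-v|\le CF^c$, with constants independent of the ball $B$.
\item[(ii)] There is a universal $\epsilon_0\in(0,1)$ with the following property. Let $B=B_1$, let $\ell$ be affine with slope $b$, $|b|\le3$, and let $|u-\ell|\le E\le\epsilon_0$ in $Q_1$. Then $|\nabla v-b|\le\frac14$ in $Q_{3/4}$. If also $|b|\ge\frac12$ and $F\le E$, then in $Q_{1/2}$
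$$|\nabla v-b|+|D^2v|+|v_t|\le CE,\qquad |u-v|\le CE(F/E)^c .$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $w=u-v$. If $q=\infty$, comparison with $v\pm\int_{-1}^t\|f\|_\infty$ gives $|w|\le F$, which implies all the bounds on $w$. So, in proving these bounds, we take $q<\infty$.

(i) Testing with $|w|^{q-2}w$ gives $\|w(\cdot,t)\|_q\le\int\|f\|_q\,dt\le F$. Next test with $(w-k)_+$, and use \eqref{mono} and $|\xi|^2\le|\xi|^p+1$. This gives the hypothesis of Lemma \ref{lem:dg} with $W=w$ and $G=f$. For $k_0=F^{1/2}$ we have $\omega\le F^{q/2}\le F$. The same applies to $-w$.

(ii) By comparison, $|v-\ell|\le E$. Interpolating with the H\"older bound in (P1) gives $|\nabla v-b|\le\frac14$ in $Q_{3/4}$ if $\epsilon_0$ is small. If $|b|\ge\frac12$, then $v-\ell$ solves there a uniformly parabolic linear equation with the H\"older coefficients $Da_0(\nabla v)$. Schauder estimates give the bounds on the derivatives.

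Fix a smooth $\psi\ge0$ with $\psi=0$ in $Q_{1/2}$ and $\psi=2$ in $Q_1\setminus Q_{2/3}$. Put $W=w/E-\psi$, which is nonpositive outside $Q_{2/3}$, and $\xi=\nabla w/E$. By \eqref{mono},
$$W_t-\dv(\bar A\xi)=f/E-\psi_t,$$
where $\bar A$ is comparable to $(1+E|\xi|)^{p-2}I$ in $Q_{3/4}$. Since $\nabla W=\xi-\nabla\psi$, we have $\bar A\xi\cdot\nabla W\ge c|\nabla W|^2-C$. Testing with $W_k$ shows that Lemma \ref{lem:dg} applies with $G=f/E-\psi_t$. For $k_0=(F/E)^{1/2}$, part (i) gives $\omega\le F/E$. The same applies to $-w$.
\end{proof}

\section{Sharp estimate at the Lipschitz threshold}

We begin with a single step of the iteration. For slopes of order one, the error must be linear in the source.

\begin{lemma}\label{lem:step}
There is a universal $C_1$ such that, for every sufficiently small $\lambda$, there is $C_\lambda$ with the following property. Let $|u-\ell|\le E\le\epsilon_0$ in $Q_1$, where $\ell$ is affine with slope $b$, and let $F=\|f\|_*$ in $Q_1$.
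\begin{itemize}
\item[(a)] If $\frac12\le|b|\le3$, there is an affine $\ell'$ with slope $b'$ such that
$$|b'-b|\le C_1E,\qquad \lambda^{-1}\sup_{Q_\lambda}|u-\ell'|\le\lambda^\beta E+C_\lambda F .$$
\item[(b)] If $|b|\le1$ and $F\le1$, there is an affine $\ell'$ with slope $b'$ such that
$$|b'-b|\le\tfrac14,\qquad \lambda^{-1}\sup_{Q_\lambda}|u-\ell'|\le C_1\big(\lambda^{\gamma_0}+\lambda^{-1}F^c\big).$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $v$ be the $p$-caloric replacement in $Q_1$, and let $\ell'(x)=v(0,0)+\nabla v(0,0)\cdot x$. Part (b) follows from (P1) and Lemma \ref{lem:app}. In (a), if $F\le\eta E$ with $\eta\le1$, then Lemma \ref{lem:app}(ii) gives
$$\sup_{Q_\lambda}|u-\ell'|\le CE(\lambda^2+\eta^c)\le\lambda^{1+\beta}E,$$
provided that first $\lambda$ and then $\eta$ are small. If $F>\eta E$, take instead $\ell'=\ell$ and $C_\lambda=(\lambda\eta)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:lip}
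There are universal $\epsilon_1,\lambda,\delta\in(0,1)$ with the following property. Let $F_k$ be the norm $\|\cdot\|_*$ in $Q_1$ of $\lambda^kf(\lambda^kx,\lambda^{2k}t)$. If $|u|\le\epsilon_1$ in $Q_1$ and $\sum_{k<N}F_k\le\delta$, then
$$\osc_{Q_{\lambda^k}}u\le6\lambda^k\qquad\text{for } 0\le k\le N.$$
\end{lemma}

\begin{proof}
Choose in turn $\epsilon_1\le\epsilon_0$ with $3C_1\epsilon_1\le\frac12$, then $\lambda$ with $\lambda^\beta\le\frac12$ and $C_1\lambda^{\gamma_0}\le\epsilon_1/2$, and then $\delta$ with $C_\lambda\delta\le\epsilon_1/2$ and $C_1\lambda^{-1}\delta^c\le\epsilon_1/2$. We construct affine functions $\ell_k$, with slopes $b_k$, and numbers $E_k$ such that
$$\sup_{Q_{\lambda^k}}|u-\ell_k|\le\lambda^kE_k,\qquad E_k\le\epsilon_1,\qquad |b_k|\le2 .$$
This implies the lemma. Start with $\ell_0=0$ and $E_0=\epsilon_1$. At step $k$, apply Lemma \ref{lem:step} to $\lambda^{-k}u(\lambda^kx,\lambda^{2k}t)$.

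If $|b_k|\le1$, part (b) gives $\ell_{k+1}$ with $E_{k+1}=\epsilon_1$ and $|b_{k+1}|\le\frac54$.

If $|b_k|>1$, part (a) gives $\ell_{k+1}$ with $E_{k+1}=\frac12E_k+C_\lambda F_k\le\epsilon_1$. Let $j$ be the least index such that $|b_i|>1$ for all $j\le i\le k$. Then $|b_j|\le\frac54$ and $\sum_{i=j}^kE_i\le2E_j+2C_\lambda\delta\le3\epsilon_1$. Hence $|b_{k+1}|\le\frac54+3C_1\epsilon_1\le2$.
\end{proof}

\begin{theorem}\label{thm:space}
Let $u$ be a solution of \eqref{eq} in $Q_1$, with $\sigma=0$. Then \eqref{main1} holds in $Q_{1/2}$, with $C$ depending only on $n,p,q,r$, $\|u\|_\infty$ and $\|f\|_{q,r}$.
\end{theorem}

\begin{proof}
We prove slightly more, for later use. Let $u$ be normalized and $\sigma\ge0$. For $0<h\le1$, put
$$\Lambda_h=K\quad\text{if }\sigma>0,\qquad \Lambda_h=K\big(\log(e/h)\big)^\kappa\quad\text{if }\sigma=0 .$$
We claim that, for a large universal $K$,
\begin{equation}\label{apriori}
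\osc_{Q^{\Lambda_h}_\rho(z_0)}u\le C\Lambda_h\rho\qquad\text{for } z_0\in Q_1,\ h\le\rho\le1 .
\end{equation}
Taking $\rho=h$ gives the theorem.

Apply \eqref{scal} with $\rho=1$ and $\Lambda=\Lambda_h\ge1/\epsilon_1$. Let $g(t)$ be the $L^q(B_1)$ norm of the new source, so that $\|g\|_{L^r(-1,0)}\le\Lambda^{-d}$. Then
$$F_k\le\lambda^{k\sigma}G_k,\qquad G_k=\lambda^{2k/r}\Big(\lambda^{-2k}\int_{-\lambda^{2k}}^0g^{\tilde r}\,dt\Big)^{1/\tilde r}.$$
Hardy's inequality, applied to $g^{\tilde r}$ with exponent $r/\tilde r>1$, gives $\|(G_k)\|_{\ell^r}\le C\Lambda^{-d}$. So $\sum_{k<N}F_k$ is at most $C\Lambda^{-d}$ if $\sigma>0$, and at most $C\Lambda^{-d}N^{1-1/r}$ if $\sigma=0$. Let $N$ be the first integer with $\lambda^N\le h$. Since $\kappa d=1-1/r$, the sum is at most $CK^{-d}\le\delta$ in both cases. Lemma \ref{lem:lip} now gives \eqref{apriori}.
\end{proof}

\section{Sharp estimate in time}

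Fix $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. In the next lemma it is essential that $C_0$ depends on none of $m,\mu,\tau,\Lambda$.

\begin{lemma}[Stability of the time derivative]\label{lem:stab}
Let $m\ge4$ be even, let $0<\mu<1$, and put $\phi=\chi^{m+2}$. Let $v^s$, $0\le s\le1$, be smooth solutions of \eqref{reg} in $B_1\times(-\tau,0]$, with $s\mapsto v^s$ Lipschitz into $L^\infty$ and
$$\|(v^s-v^{s'})(\cdot,t)\|_m\le\delta|s-s'|\qquad\text{for all }t .$$
Suppose that $\Lambda\ge1$, that $\Lambda^{p-2}\tau\le1$, and that
\begin{equation}\label{rough}
|\nabla v^s|\le\Lambda,\qquad|v^s_t|\le\Lambda^{p/2}\tau^{-1/2}\qquad\text{in }B_{1/2}\times[-\tfrac78\tau,0].
\end{equation}
Then, with $C_0=C_0(n,p)\ge1$,
$$\sup_{-\tau/4\le t\le0}\int|v^1_t|^m\phi\le C_0\sup_{-\tau<t\le0}\int|v^0_t|^m\phi+\Big[C_0m\Big(\frac\delta\tau+\Lambda^{p-1}\Big)\Big]^m .$$
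\end{lemma}

\begin{proof}
For fixed $\mu$, the $v^s$ have uniform interior bounds on all derivatives. Their difference quotients in $s$ are bounded solutions of linear parabolic equations with smooth coefficients. So $s\mapsto v^s$ is Lipschitz into $H^j_{\rm loc}$ for every $j$, and is differentiable almost everywhere. Put
$$z=\partial_tv^s,\qquad y=\tau^{-1}\partial_sv^s,\qquad A=\tau Da_\mu(\nabla v^s),\qquad\rho^2=\Lambda^{p-2}\tau .$$
From now on measure time in units of $\tau$, and work in $B_{1/2}\times[-\frac78,0]$. Then
$$z_t=\dv(A\nabla z),\qquad y_t=\dv(A\nabla y),\qquad\partial_sz=y_t,\qquad\|y(\cdot,t)\|_m\le\delta/\tau .$$
The matrix $A$ is symmetric and $0\le A\le C\rho^2I$. Write $\Gamma(g,g')=A\nabla g\cdot\nabla g'$ and $\Gamma(g)=\Gamma(g,g)$.

Let $K\ge1$, to be chosen; constants $C$ in this proof depend only on $n$ and $p$. Put $Z=(z,K\sqrt m\,y)$. Distinguishing whether or not $Km|y|\le|z|$, we find
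\begin{equation}\label{Z}
|Z|^m\le2z^m+(2Km\,y)^m .
\end{equation}
Define the following functions of $(s,t)$:
$$E=\int z^m\phi,\quad H=\int|Z|^m\phi,\quad I=m^2\!\int z^{m-2}\Gamma(z)\phi,\quad J=m^2\!\int z^{m-2}\Gamma(y)\phi .$$
Let $R=[4Km(\delta/\tau+\Lambda^{p-1})]^m$ and $\mathcal E=E+R$. By \eqref{Z}, $H\le2\mathcal E$.

We first bound the error due to the cutoff. We have $\Gamma(\phi)/\phi\le Cm^2\rho^2\chi^m$. Where $\chi\ge m\rho$, this is at most $C\phi$. Where $\chi<m\rho$, \eqref{rough} gives $\chi|z|\le m\Lambda^{p-1}$. Using \eqref{Z} and $m^2\rho^2\le2^m$, we obtain
\begin{equation}\label{cut}
\int|Z|^m\,\frac{\Gamma(\phi)}\phi\le C\mathcal E .
\end{equation}

Next we integrate by parts in $x$:
\begin{align*}
E_t&=-m(m-1)\int z^{m-2}\Gamma(z)\phi-m\int z^{m-1}\Gamma(z,\phi),\\
H_t&=-m\int|Z|^{m-2}\big(\Gamma(z)+K^2m\,\Gamma(y)+(m-2)\Gamma(|Z|)\big)\phi-m\int|Z|^{m-1}\Gamma(|Z|,\phi),\\
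E_s&=-m(m-1)\int z^{m-2}\Gamma(z,y)\phi-m\int z^{m-1}\Gamma(y,\phi).
\end{align*}
In the second line, absorb the last integral into the term containing $(m-2)\Gamma(|Z|)$. By Cauchy--Schwarz and \eqref{cut},
\begin{equation}\label{three}
E_t+\tfrac12I\le C\mathcal E,\qquad H_t+K^2J\le C\mathcal E,\qquad E_s\le C\sqrt J\,\sqrt{I+\mathcal E}.
\end{equation}
The first inequality does not involve $y$, and it holds for every $s$.

Let $\zeta=(t+\frac34-\frac s4)_+$, so that $\zeta_s=-\frac14\zeta_t$. Multiply the first two inequalities in \eqref{three} by $\zeta$ and integrate up to $t=0$. The boundary terms are nonnegative, so
$$\int(I+K^2J)\,\zeta\,dt\le C\int\mathcal E\,(\zeta+\zeta_t)\,dt .$$
The third inequality then gives
$$\int E_s\zeta\,dt\le\frac CK\int\mathcal E\,(\zeta+\zeta_t)\,dt .$$
Fix $K$ so that $C/K\le\frac14$. The function $X(s)=\int E\zeta\,dt$ satisfies
$$X'\le\frac14\int\mathcal E(\zeta+\zeta_t)\,dt-\frac14\int E\zeta_t\,dt\le X+R .$$
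Hence $X(1)\le C(X(0)+R)$, and $X(0)\le\sup_tE(0,t)$. Finally, $E(1,t_1)\le64X(1)$ for some $t_1\in[-\frac38,-\frac14]$. The first inequality in \eqref{three} gives $\mathcal E(1,t)\le C\mathcal E(1,t_1)$ for $t_1\le t\le0$.
\end{proof}

We now apply the lemma to solutions of the homogeneous equation that start from $u$ at later and later times.

\begin{theorem}\label{thm:time}
Let $u$ be a solution of \eqref{eq} in $Q_1$, with $\sigma\ge0$. Then \eqref{main2} holds in $Q_{1/2}$, with $C$ depending only on $n,p,q,r$, $\|u\|_\infty$ and $\|f\|_{q,r}$.
\end{theorem}

\begin{proof}
Let $u$ be normalized. We estimate $u(0,0)-u(0,-h)$.

\emph{Step 1: parameters.} If $q<\infty$, fix an even $m>\max\{q,3\}$ and put $\nu_m=\nu+\frac n{m\theta}$. By \eqref{exps}, $\nu_m<1$, so we can fix $\lambda\le\frac14$ with
\begin{equation}\label{ratio}
C_0\lambda^{m(1-\nu_m)}\le\tfrac12 .
\end{equation}
If $q=\infty$, put $\lambda=\frac14$ and $\nu_m=\nu=1-1/r$.

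Let $\tau_k=\lambda^k\tau_0$, with $\tau_0$ small and universal. We may assume $h\le\tau_0/4$. Choose $N$ with $\tau_{N+1}<4h\le\tau_N$. If $q=\infty$, let $m=2N+4$, which is comparable to $\log(e/h)$. In that case the constants below do not depend on $m$.

\emph{Step 2: comparison functions.} For $0\le k\le N$, let $v_k$ solve \eqref{reg} in $B_1\times(-\tau_k,0]$, with $v_k=u$ on the parabolic boundary. Apply Lemma \ref{lem:app}(i) after the rescaling \eqref{scal} with $\rho=\tau_k^{1/\theta}$ and $\Lambda=\rho^{\alpha-1}$, and interpolate between $L^q$ and $L^\infty$. For $\mu=0$ this gives
\begin{equation}\label{close}
|u-v_k|\le C\tau_k^\nu,\qquad\|(u-v_k)(\cdot,t)\|_m\le C\tau_k^{\nu_m}.
\end{equation}
By (P2), we can fix $\mu>0$, depending on $h$, for which \eqref{close} still holds for all $k\le N$.

Let $k<N$ and $\tau=\tau_{k+1}$. Let $v^s$ solve \eqref{reg} in $B_1\times(-\tau,0]$ with data $(1-s)v_k+sv_{k+1}$ on the parabolic boundary. Then $v^0=v_k$ and $v^1=v_{k+1}$. All the $v^s$ have the same lateral values. Testing the equation for $w=v^s-v^{s'}$ with $(|w|-\epsilon)_+^{m-1}\operatorname{sign}w$, and letting $\epsilon\to0$, shows that $\|w(\cdot,t)\|_m$ is nonincreasing. Together with the comparison principle and \eqref{close}, this gives
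$$\|(v^s-v^{s'})(\cdot,t)\|_m\le C\tau^{\nu_m}|s-s'|,\qquad|v^s-v^{s'}|\le C\tau^\nu|s-s'| .$$
In particular, $|v^s-u|\le C\tau^{1/2}$.

Let $z_0\in B_{1/2}\times[-\frac78\tau,0]$ and $\rho^2=\Lambda_\tau^{p-2}\tau/8$. For small $\tau_0$ we have $\tau\le\rho\le\frac12$. By \eqref{apriori}, the oscillation of $v^s$ in $Q_\rho^{\Lambda_\tau}(z_0)$ is at most $C\Lambda_\tau\rho$. Rescaling and using (P1), we obtain \eqref{rough} with $\Lambda=C\Lambda_\tau$. The same argument applies to $v_0$, with $\tau=\tau_0$. For small $\tau_0$ we also have $\Lambda^{p-2}\tau\le1$.

\emph{Step 3: iteration.} Let $X_k=\sup_{-\tau_k/4\le t\le0}\int|\partial_tv_k|^m\phi$. Then $X_0\le C^m$. Moreover $\Lambda_\tau^{p-1}\le C\tau^{\nu_m-1}$, since $\Lambda_\tau$ is constant when $\sigma>0$, while $\nu_m<1$ when $\sigma=0$. Lemma \ref{lem:stab} therefore gives
$$X_{k+1}\le C_0X_k+\big(Cm\,\tau_{k+1}^{\nu_m-1}\big)^m .$$
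If $q<\infty$, we sum this using \eqref{ratio}. If $q=\infty$, we get $X_N\le(N+1)C_0^N(Cm\tau_N^{\nu-1})^m$, and $m\ge N$. In both cases,
\begin{equation}\label{Lm}
\|\partial_tv_N(\cdot,t)\|_{L^m(B_{1/4})}\le Cm\,h^{\nu_m-1}\qquad\text{for }-h\le t\le0 .
\end{equation}
Put $w=v_N(\cdot,0)-v_N(\cdot,-h)$. By \eqref{close}, it remains to estimate $w(0)$. By \eqref{Lm} and \eqref{rough}, in $B_{1/4}$ we have
$$\|w\|_m\le Cm\,h^{\nu_m},\qquad|\nabla w|\le2\Lambda,\qquad|w|\le\Lambda^{p/2}h^{1/2},$$
where now $\Lambda=C\Lambda_{\tau_N}$.

\emph{Step 4: conclusion for $q=\infty$.} Averaging over $B_{h^2}$ gives
$$|w(0)|\le2\Lambda h^2+Ch^{-2n/m}\|w\|_m\le Cm\,h^\nu\le Ch^\nu\log(e/h).$$

\emph{Step 5: conclusion for $q<\infty$.} Here $m$ is universal. By \eqref{mono} and \eqref{Lm}, in $B_{1/4}$,
$$\dv(\bar A\nabla w)=g,\qquad c|\nabla w|^{p-2}I\le\bar A\le C\Lambda^{p-2}I,\qquad\|g\|_m\le Ch^{\nu_m-1}.$$
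Let $\psi=16\Lambda^{p/2}h^{1/2}|x|^2$, so that $w\le\psi$ on $\partial B_{1/4}$. Let $\rho=h^{1/\theta}$. Then
$$\bar A\nabla\psi\cdot\nabla\psi+|\nabla\psi|^p\le C\Lambda^{2p-2}h\le C\rho^{p(\alpha-1)} .$$
For $\sigma>0$, the last inequality holds because $\theta\ge p(\alpha-1)$, which is equivalent to $\alpha\le p'$. For $\sigma=0$, it holds because $\alpha=1$ and $\Lambda$ grows logarithmically.

Set $W(x)=\rho^{-\alpha}(w-\psi)(\rho x)$ and $G(x)=\rho^{\theta-\alpha}g(\rho x)$, both extended by zero. Then $\|W_+\|_m+\|G\|_m\le C$. Testing the equation with $(w-\psi-k\rho^\alpha)_+$ and rescaling, we get
$$\int|\nabla W_k|^2\le\int\big(|\nabla W_k|^p+\mathbf 1_{\{W>k\}}\big)\le C\int\big(|G|W_k+\mathbf 1_{\{W>k\}}\big),\qquad k>0.$$
For a universal $k_0$ we have $|\{W>k_0\}|\le1$, and hence $\int W_k^2\le C\int|\nabla W_k|^2$ for $k\ge k_0$. Lemma \ref{lem:dg}, applied to the time-independent function $W$ with $(q_0,r_0)=(m,\infty)$, gives $W\le C$. Thus $w(0)\le C\rho^\alpha=Ch^\nu$. The same argument applies to $-w$.
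\end{proof}

\section{Sharp gradient estimate for bounded sources}

In this section $q=r=\infty$, so that $\alpha=\theta=p'$. Once a logarithmic factor has been divided out, Theorem \ref{thm:time} makes solutions almost stationary at every scale. We can then approximate by $p$-harmonic functions in place of $p$-caloric ones.

\begin{lemma}\label{lem:stat}
Assume (G), and let $\epsilon_2>0$. There are $\varsigma,\epsilon>0$, with $2^{p-2}\varsigma^{p'}\le1$, such that the following holds. If $u$ is a solution with
$$|u|\le1,\qquad|f|\le\epsilon,\qquad|u(x,t)-u(x,t')|\le\epsilon\qquad\text{in }Q_1,$$
then there is an affine $\ell$ with $|\nabla\ell|\le C$ and $|u-\ell|\le\epsilon_2\varsigma^{p'}$ in $B_\varsigma\times(-1,0]$.
\end{lemma}

\begin{proof}
Take a sequence of such solutions with $\epsilon\to0$. By Lemma \ref{lem:app}(i) and (P1), a subsequence converges locally uniformly to a $p$-caloric function. The limit does not depend on $t$, so it is $p$-harmonic, and the convergence is uniform in $B_{1/2}\times(-1,0]$.

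Hence, given $\eta>0$ and for small $\epsilon$, there is a $p$-harmonic $H$ in $B_1$ with $|H|\le1$ and $|u-H|\le\eta$ in $B_{1/2}\times(-1,0]$. Let $\ell$ be the tangent plane of $H$ at $0$. By (G), $|u-\ell|\le C\varsigma^{1+\gamma}+\eta$ in $B_\varsigma\times(-1,0]$. Since $1+\gamma>p'$, it suffices to choose $\varsigma$ and then $\eta$ small.
\end{proof}

\begin{theorem}\label{thm:grad}
Assume (G), as is the case for $n=2$. If $u$ is a solution of \eqref{eq} in $Q_1$ with bounded $f$, then \eqref{main3} holds in $Q_{1/2}$, with $C$ depending only on $n,p$, $\|u\|_\infty$ and $\|f\|_\infty$.
\end{theorem}

\begin{proof}
Let $u$ be normalized. For $0<\rho\le1$, write
$$e(u,\rho)=\inf_{\ell\text{ affine}}\ \sup_{B_\rho}|u(\cdot,0)-\ell| .$$
Fix $0<\varrho<1$ and put $L=\log(e/\varrho)$. It suffices to prove $e(u,\varrho)\le C\varrho^{p'}L^\beta$. Indeed, Campanato's argument then gives \eqref{main3}, because the sum of $(\varrho\log(e/\varrho))^\beta$ over smaller dyadic radii is comparable to its first term.

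\emph{Step 1: flat solutions.} Suppose that a solution $\hat u$ in $Q_1$ lies within $2\epsilon_2$ of an affine function with slope of length one, and that its source is bounded by $2^{p-1}\epsilon$. Fix $\lambda$ as in Lemma \ref{lem:step} and iterate part (a) of that lemma. The source at step $j$ has norm at most $C\lambda^j\epsilon$, so we may take $E_{j+1}=\lambda^\beta E_j+C\lambda^j\epsilon$. Since $\beta<1$, this gives $E_j\le C(\epsilon_2+\epsilon)\lambda^{j\beta}$. If $\epsilon_2$ and $\epsilon$ are small, then $E_j\le\epsilon_0$ and the slopes move by at most $\frac12$ in total, so the iteration never stops. Thus
\begin{equation}\label{flat}
e(\hat u,\rho)\le C\rho^{p'}\qquad\text{for }0<\rho\le1 .
\end{equation}
Fix such an $\epsilon_2\le\frac12$. Then fix $\varsigma$ and $\epsilon$ by Lemma \ref{lem:stat}, decreasing $\epsilon$ if necessary.

\emph{Step 2: normalization.} Let $\Lambda=KL^\beta$ and $U(x,t)=\Lambda^{-1}u(x,\Lambda^{2-p}t)$. For large $K$, we have $|U|\le1$, and the source of $U$ is bounded by $\epsilon$. By Theorem \ref{thm:time}, for $x\in B_1$, $\varrho^2\le\tau\le1$ and $t,t'\in(-\tau,0]$,
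\begin{equation}\label{slow}
|U(x,t)-U(x,t')|\le C\Lambda^{1-p}\tau\log\frac{e\Lambda^{p-2}}\tau\le CK^{1-p}(1+\log K)\,\tau\le\epsilon\tau .
\end{equation}
Here $K$ is large and does not depend on $\varrho$.

\emph{Step 3: iteration.} Suppose that $\varsigma^k\ge\varrho$ and that, for some constant $c_k$, the function
$$U_k(x,t)=\varsigma^{-kp'}\big(U(\varsigma^kx,\varsigma^{kp'}t)-c_k\big)$$
satisfies $|U_k|\le1$ in $Q_1$. This is true for $k=0$. The source of $U_k$ is bounded by $\epsilon$, so by \eqref{slow} Lemma \ref{lem:stat} applies. It gives an affine function with slope $b$.

If $|b|\le\frac12\varsigma^\beta$, then $U_k$ lies within $\varsigma^{p'}$ of a constant in $B_\varsigma\times(-1,0]$. So $|U_{k+1}|\le1$ in $Q_1$ for a suitable $c_{k+1}$, and we continue. If this goes on until $\varsigma^{k+1}<\varrho$, then $e(U,\varrho)\le\varsigma^{kp'}\le C\varrho^{p'}$.

If $|b|>\frac12\varsigma^\beta$, put
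$$\hat u(x,t)=(|b|\varsigma)^{-1}U_k(\varsigma x,|b|^{2-p}\varsigma^2t).$$
Since $|b|^{2-p}\varsigma^2\le2^{p-2}\varsigma^{p'}\le1$, this function satisfies the hypotheses of Step 1. By \eqref{flat} and $|b|\le C$, we get $e(U_k,\rho)\le C\rho^{p'}$ for $\rho\le\varsigma$. The same bound is trivial for $\varsigma\le\rho\le1$. Again $e(U,\varrho)\le C\varrho^{p'}$.

In both cases $e(u,\varrho)=\Lambda\,e(U,\varrho)\le C\varrho^{p'}L^\beta$.
\end{proof}

\section{Optimality and beyond}

The following examples do not require (G).

\begin{theorem}\label{thm:sharp}
Let $n\ge2$ and $p>2$.
\begin{itemize}
\item[(a)] There is a solution near the origin of $\Rn\times\mathbb R$, with bounded source, such that
$$u(0,t)=t\log\frac1{|t|},\qquad\nabla u(0,0)=0,\qquad|\nabla u(x,0)|\ge c\Big(|x|\log\frac1{|x|}\Big)^{\frac1{p-1}} .$$
\item[(b)] If $\sigma\ge0$ and $\omega(h)=o(h^{\alpha/\theta})$, there is a solution with $f\in L^{q,r}$ for which $|u(0,0)-u(0,-h)|/\omega(h)$ is unbounded as $h\to0$.
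\item[(c)] If $\sigma=0$, there are solutions $u_N$ in $Q_1$ with $\|u_N\|_\infty+\|f_N\|_{q,r}\le C$ and $u_N(x,0)=N^\kappa x_1$ for $|x|<2^{-N-1}$. Hence \eqref{main1} fails for any modulus of smaller order.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $y=|x|^{p'}$. For small $(y,t)\ne(0,0)$, define $L=L(y,t)\ge2$ by
$$e^{-L}=yL^{\beta-1}+|t| .$$
There is exactly one such $L$, because $e^L(yL^{\beta-1}+|t|)$ increases for $L\ge1$. Also $L\to\infty$ at the origin. The $L$-derivative of $yL^{\beta-1}-e^{-L}$ lies between $\frac12e^{-L}$ and $e^{-L}$. Implicit differentiation therefore gives, for $t\ne0$,
$$|L_t|\le Ce^L,\qquad|L_y|\le CL^{\beta-1}e^L,\qquad|L_{yy}|\le CL^{2\beta-2}e^{2L}.$$
Define $c_0$ by $n(p'c_0)^{p-1}=1$, and set
$$u=c_0\,yL^\beta+tL,\qquad u(0,0)=0 .$$
Since $yL^{\beta-1}$ and $|t|$ are at most $e^{-L}$, we find
$$u_t=L+O(1),\qquad u_y=c_0L^\beta+O(L^{\beta-1}),\qquad yu_{yy}=O(L^{\beta-1}).$$
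Near the origin $u_y>0$, and $|\nabla u|^{p-2}\nabla u=(p'u_y)^{p-1}x$. The divergence of this field is
$$(p')^{p-1}\big(nu_y^{p-1}+p\,u_y^{p-2}\,yu_{yy}\big)=L+O(1).$$
The flux is Lipschitz in $x$ for $t\ne0$, the function $u$ is Lipschitz in $t$ for $x\ne0$, and $L\le\log(1/|t|)$ is integrable. So $u$ is a weak solution with bounded source. Finally, $L(0,t)=\log(1/|t|)$, and $L(y,0)/\log(1/y)\to1$ as $y\to0$. This gives the stated behaviour.

(b) Take $\varphi\in C_c^\infty(B_1\times(-1,-\frac12))$ with $\varphi(0,-\frac34)=1$, and set
$$u=\sum_{j\ge1}2^{-j}\rho_j^\alpha\,\varphi(x/\rho_j,t/\rho_j^\theta).$$
Let $\rho_j$ decrease so fast that the supports are disjoint and $\omega(\frac34\rho_j^\theta)\le4^{-j}\rho_j^\alpha$. By \eqref{scal}, the source of the $j$th term has $L^{q,r}$ norm at most $C2^{-j}$. On the other hand, $u(0,-\frac34\rho_j^\theta)-u(0,0)=2^{-j}\rho_j^\alpha$.

(c) Take $\varphi\in C_c^\infty(B_1)$ with $\varphi=x_1$ in $B_{1/2}$. Take a smooth $\zeta$ with $\zeta=0$ for $t\le-1$ and $\zeta=1$ for $t\ge-\frac14$. Let $\mathcal L=\Delta+(p-2)\partial_1^2$ and $g_j=j/N$. For $t\le0$, define
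$$\Phi_j=\zeta(t)\big(\varphi+g_j^{p-2}\,t\,\mathcal L\varphi\big),\qquad U=\frac1N\sum_{j=1}^N2^{-j}\Phi_j(2^jx,4^jt).$$
Each $\Phi_j$ equals $x_1$ in $Q_{1/2}$, vanishes outside $Q_1$, and satisfies $|\partial_t\Phi_j-g_j^{p-2}\mathcal L\Phi_j|\le C|t|$.

On $S_j=Q_{2^{-j}}\setminus Q_{2^{-j-1}}$, only the $j$th term of $U$ is not affine, and $\nabla U=g_j(e_1+O(1/j))$. Thus $|Da_0(\nabla U)-Da_0(g_je_1)|\le C/j$ there. Since $Da_0(g_je_1):D^2=g_j^{p-2}\mathcal L$, the source $F$ of $U$ satisfies
$$|F|\le\frac{C2^j}N\Big(4^j|t|+\frac1j\Big)\quad\text{on }S_j,\qquad1\le j\le N,$$
and it vanishes elsewhere.

If $r=\infty$, then $q=n\ge2$. Summing $n$th powers over the indices with $4^j|t|\le1$ gives $\|F(\cdot,t)\|_n\le C/N$. If $r<\infty$, then $1-n/q=2/r$, and
$$\|F(\cdot,t)\|_q\le CN^{-1}\min\{|t|^{-1/r},4^{N/r}\}\quad\text{for }-1<t<0,$$
while $F=0$ for $t\le-1$. In both cases $\|F\|_{q,r}\le CN^{-1+1/r}$.

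Finally, let $\Lambda=N^\kappa$ and $u_N=\Lambda U(x,\Lambda^{p-2}t)$. The source of $u_N$ has norm at most $C\Lambda^dN^{-1+1/r}=C$. Since $\kappa<1$, we have $|u_N|\le C\Lambda/N\le C$. And $U(x,0)=x_1$ for $|x|<2^{-N-1}$.
\end{proof}

Two questions remain open. First, we have not proved \eqref{main3} without (G). Some elliptic information is unavoidable here. Applied to stationary solutions, \eqref{main3} implies that $p$-harmonic functions are $C^{1,\gamma}$ for every $\gamma<1/(p-1)$.

Second, for $q=\infty$ and $2\le r<\infty$, the exponent $1-1/r$ in \eqref{main2} is optimal by Theorem \ref{thm:sharp}(b), but our bound carries a logarithm that we have not shown to be necessary. It comes from the factor $m$ in Lemma \ref{lem:stab}. The same factor produces the logarithm for $r=\infty$, where Theorem \ref{thm:sharp}(a) shows that it cannot be removed.

\begin{thebibliography}{99}

\bibitem{ASRT} M. D. Amaral, J. V. da Silva, G. C. Ricarte and R. Teymurazyan, \emph{Sharp regularity estimates for quasilinear evolution equations}, Israel J. Math. 231 (2019); arXiv:1804.11140.

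\bibitem{ATU} D. J. Ara\'ujo, E. V. Teixeira and J. M. Urbano, \emph{A proof of the $C^{p'}$-regularity conjecture in the plane}, Adv. Math. 316 (2017), 541--553.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{dST} J. V. da Silva and E. V. Teixeira, \emph{Sharp regularity estimates for second order fully nonlinear parabolic equations}, Math. Ann. 369 (2017); arXiv:1601.06099.

\bibitem{DiB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{IJS} C. Imbert, T. Jin and L. Silvestre, \emph{H\"older gradient estimates for a class of singular or degenerate parabolic equations}, Adv. Nonlinear Anal. 8 (2019), 845--867.

\bibitem{JLM} P. Juutinen, P. Lindqvist and J. J. Manfredi, \emph{On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. 33 (2001), 699--717.

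\bibitem{KM} T. Kuusi and G. Mingione, \emph{Riesz potentials and nonlinear parabolic equations}, Arch. Ration. Mech. Anal. 212 (2014), 727--780.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LL} S.-C. Lee and T. Lee, \emph{The $C^{p'}$-regularity conjecture near $p=2$}, arXiv:2609.09966.

\bibitem{LLYZ} S.-C. Lee, Y. Lian, H. Yun and K. Zhang, \emph{Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity}, arXiv:2503.04384.

\bibitem{MWZ1} D. Ma, P. Wang and H. Zhu, \emph{The $C^{p'}$-regularity conjecture at large exponents}, arXiv:2612.05326.

\bibitem{MWZ2} D. Ma, P. Wang and H. Zhu, \emph{The $C^{p'}$-regularity conjecture and the strict H\"older exponent gap}, arXiv:2612.14421.

\bibitem{St} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.

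\bibitem{TU} E. V. Teixeira and J. M. Urbano, \emph{A geometric tangential approach to sharp regularity for degenerate evolution equations}, Anal. PDE 7 (2014), 733--744.

\end{thebibliography}

\end{document}
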